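# Bounding averages sharply using semidefinite programming: convergence rates and the Lorenz attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper bounds on infinite-time averages in polynomial dynamical systems can be computed by semidefinite programming, using auxiliary functions subject to sum-of-squares constraints. We determine how fast these bounds approach the maximal average as the polynomial degree $d$ grows. If the average is strictly maximized by hyperbolic periodic orbits, the error decays exponentially in $d$, however complicated the rest of phase space may be. If it is strictly maximized by hyperbolic equilibria, the bound is exact at a finite degree. Both results come from constructing an exactly optimal auxiliary function that is real analytic. On uniformly hyperbolic attractors, exponential convergence holds for all polynomials in an open and dense set of observables. On the classical Lorenz attractor, and on every sectional hyperbolic attractor, the error is $O(d^{-1}\log d)$ for every polynomial whose average is not maximized at an equilibrium, and it is exponentially small whenever a maximizing periodic orbit persists under small changes of the observable. Examples show that the exponential rate cannot be improved in general, and that without strictness the error can be as large as $1/\log d$.

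## 1 Introduction

The largest value that a time average can take in a chaotic system is difficult to find by examining trajectories, since infinitely many unstable orbits compete for it. Auxiliary functions give upper bounds without reference to any trajectory. For polynomial dynamics, Chernyshenko *et al.* [6] and Fantuzzi *et al.* [8] showed how to optimize such functions by imposing sum-of-squares (SOS) constraints and solving a semidefinite program (SDP). Tobasco *et al.* [25] proved that auxiliary functions can give arbitrarily sharp bounds, and suitable SOS bounds on compact sets converge to the maximal average as the degree grows [14, 15]. These theorems say nothing about the degree needed for a given accuracy, which is what determines the size of the SDP.

Computations suggest that convergence is very fast. Goluskin [9] bounded eighteen mean moments of the Lorenz system,
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-\beta z, \tag{1}$$
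at the standard parameters $(\beta,\sigma,r)=(8/3,10,28)$. For moments maximized at equilibria, the bounds were exact, or apparently so, at low degree. For moments that seem to be maximized on a periodic orbit, degrees up to ten gave errors of about 1% or less. As explained in [8, 9], exactness is not expected in the latter case because a nonzero polynomial would have to vanish along the orbit.

Here we prove general theorems that account for both kinds of behavior. When the maximum is attained strictly, equilibria give exact bounds at finite degree, and periodic orbits give exponentially small errors. In a fixed dimension, the size of the SDP is then polynomial in the number of correct digits. This holds on compact sets and also for the global formulation of [9]. For the Lorenz attractor we also prove an algebraic rate that requires no knowledge of the maximizing trajectories and covers all eighteen moments.

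To our knowledge, no convergence rate has been proved before for SOS bounds on time averages in a chaotic system. Rates for related problems such as optimal control are logarithmic, or algebraic when an optimal dual function is regular enough [13, 23]. For static polynomial minimization, finite convergence under nondegeneracy is due to Nie [21], building on local–global principles of Scheiderer [22] and Marshall [19]. Bach and Rudi [2] obtained fast rates for static problems by truncating a non-polynomial SOS representation, and we adopt that idea.

Most of our work goes into the regularity of optimal auxiliary functions, which are called subactions in ergodic optimization. For strict maximizers we construct analytic ones. The closest earlier result is Bernard's construction of smooth critical subsolutions for Tonelli Hamiltonians [3]. Some hypothesis is needed, since even expanding maps with analytic observables may have no $C^1$ subaction [4]. For the Lorenz attractor we construct Lipschitz ones. Su and Thieullen [24] did this for uniformly hyperbolic sets using a shadowing lemma, which is unavailable when the attractor contains an equilibrium.

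Section 2 formulates the SDPs and states the results. Section 3 constructs analytic auxiliary functions, and §4 converts them into polynomial ones. Section 5 treats sectional hyperbolic attractors, including that of (1). Section 6 gives conclusions, and Appendix A gives two examples with lower bounds on the error.

## 2 Bounding time averages at finite degree

Consider $\dot x=f(x)$ in $\mathbb R^n$ and a quantity $\varphi(x)$, both polynomial. The average of $\varphi$ along a trajectory is
$$\overline\varphi=\limsup_{T\to\infty}\frac1T\int_0^T\varphi(x(t))\,dt .$$
We discuss only upper bounds, since lower bounds follow by negating $\varphi$. Let
$$K=\{x: h_1(x)\ge0,\dots,h_J(x)\ge0\},\qquad h_1=1-|x|^2,$$
with polynomial $h_j$. Any bounded set defined by such inequalities takes this form after rescaling and adding a redundant inequality. The set $K$ lies in the cube $\mathcal C=[-1,1]^n$.

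We assume that some trajectory remains in $K$, and we let $\varphi^*$ be the maximum of $\overline\varphi$ over such trajectories. This is also the maximum of $\int\varphi\,d\mu$ over invariant probability measures in $K$. Define
$$\psi=\varphi-\varphi^*,\qquad S_V=-\psi-f\cdot\nabla V .$$
The *gain* of a trajectory segment is $\int_0^T\psi\,dt$. The flow is denoted by $\Phi_t$, and wherever it appears we cut off $f$ outside a large ball so that $\Phi_t$ exists for all $t$. Positive constants $C,c$ may change from line to line and never depend on $d$.

### 2.1 Two sum-of-squares formulations

Since $f\cdot\nabla V$ averages to zero on bounded trajectories, the inequality $U-\varphi-f\cdot\nabla V\ge0$ on $K$ implies $\varphi^*\le U$. Let $\mathcal Q_d$ be the set of polynomials $\sigma_0+\sum_j\sigma_jh_j$ in which every $\sigma_j$ is SOS and every term has degree at most $d$. Let $\mathcal Q=\bigcup_d\mathcal Q_d$. The best bound at degree $d$ is the value of an SDP,
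$$U_d=\inf\{U:\ U-\varphi-f\cdot\nabla V\in\mathcal Q_d,\ \deg V\le d\}. \tag{2}$$
The global formulation of [9] has no multipliers:
$$U_d^{\rm g}=\inf\{U:\ U-\varphi-f\cdot\nabla V\text{ is SOS},\ \deg V\le d\}. \tag{3}$$
When discussing (3) we take $J=1$ and assume that $E=|x|^2$ is dissipated, meaning that
$$-f\cdot\nabla E-c_0(E-E_0)\ \text{ is SOS for some } c_0>0,\ 0<E_0<1. \tag{4}$$
Then every trajectory enters $K$ and stays there.

The Lorenz system satisfies (4) at all positive parameters after translation and rescaling. Indeed, the time derivative of $x^2+y^2+(z-r-\sigma)^2$ is
$$-2\sigma x^2-2y^2-\beta(z-r-\sigma)^2-\beta z^2+\beta(r+\sigma)^2 .$$

### 2.2 Strict maximizers

Let $\Gamma\subset\operatorname{int}K$ be a finite union of hyperbolic equilibria and hyperbolic periodic orbits, on each of which $\overline\varphi=\varphi^*$. Write $\rho(x)=\operatorname{dist}(x,\Gamma)$. There is a function $v$ on $\Gamma$ with $\psi+\dot v=0$, unique up to one constant per orbit. We call $\Gamma$ a *strict maximizer* if the following hold.

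**(S1)** Every trajectory that stays in $K$ at a positive distance from $\Gamma$ has $\overline\varphi<\varphi^*$.

**(S2)** For some choice of $v$ and each $r>0$, there is $\delta>0$ with this property. If a segment in $K$ starts within $\delta$ of $a\in\Gamma$, reaches $\rho\ge r$, and ends within $\delta$ of $b\in\Gamma$, then
$$\int_0^T\psi\,dt+v(b)-v(a)\le-\delta .$$

The second condition says that leaving $\Gamma$ and returning has a cost. Both conditions are necessary if any optimal auxiliary function is to single out $\Gamma$.

**Lemma 1.** *Suppose $V$ is continuous and differentiable along trajectories, and $S_V$ is continuous, zero on $\Gamma$, and positive on $K\setminus\Gamma$. Then $\Gamma$ is a strict maximizer.*

*Proof.* Take $v=V|_\Gamma$ and use the identity
$$\int_0^T\psi\,dt+V(x(T))-V(x(0))=-\int_0^TS_V\,dt. \tag{5}$$
Condition (S1) follows on dividing by $T$. If $\delta<r/2$, a segment as in (S2) spends a time of at least $cr$ in $\{\rho\ge r/2\}$, where $S_V$ has a positive lower bound. Continuity of $V$ then gives (S2) for small $\delta$. ∎

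### 2.3 Convergence rates

**Theorem 1.** *Let $\Gamma$ be a strict maximizer.*

*(a) For all large $d$, $\ 0\le U_d-\varphi^*\le Ce^{-cd}$.*

*(b) If $\Gamma$ consists of equilibria, then for all large $d$ the infimum in (2) is attained and equals $\varphi^*$.*

*(c) Under (4), both statements hold also for the global bounds $U_d^{\rm g}$.*

An attractor $\Lambda$ is *sectional hyperbolic* if its equilibria are hyperbolic and it has a continuous invariant splitting $E^s\oplus E^{cu}$, with $\dim E^{cu}\ge2$, of the following kind. The bundle $E^s$ is uniformly contracted and is dominated by $E^{cu}$, and area in every 2-plane of $E^{cu}$ is uniformly expanded. The Lorenz attractor at the standard parameters is sectional hyperbolic [20, 26]. So is every uniformly hyperbolic attractor other than a single orbit.

We say that a periodic orbit maximizes $\overline\varphi$ *stably* if, for some $k$, it maximizes the average of every smooth function sufficiently close to $\varphi$ in $C^k(\mathcal C)$.

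**Theorem 2.** *Let $\Lambda\subset\operatorname{int}K$ be a sectional hyperbolic attractor whose basin contains $K$.*

*(a) If $\varphi<\varphi^*$ at every equilibrium in $\Lambda$, then $U_d-\varphi^*\le Cd^{-1}\log d$ for all large $d$.*

*(b) If a periodic orbit maximizes $\overline\varphi$ stably, then $U_d-\varphi^*\le Ce^{-cd}$ for all large $d$.*

Hunt and Ott [12] proposed that maximizers in chaotic systems are typically periodic. Versions of this were proved by Contreras [7] for expanding maps and by Huang *et al.* [11] for hyperbolic flows. The latter result enters the second part of the following.

**Corollary 3.** *The bounds $U_d$ converge exponentially in both of these situations.*

*(a) Some $C^1$ function $W$ has $f\cdot\nabla W<0$ on $K$, except on finitely many hyperbolic equilibria and hyperbolic periodic orbits in $\operatorname{int}K$, and $\varphi$ is any polynomial.*

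*(b) The attractor in Theorem 2 is uniformly hyperbolic, and $\varphi$ is any polynomial in a certain open and dense subset of $C^1(\mathcal C)$.*

## 3 Analytic auxiliary functions

Throughout this section $\Gamma$ is a strict maximizer. We construct $V$ near $\Gamma$ in §3.1 and extend it smoothly in §3.2. In §3.3 we replace it by an analytic function that has an SOS certificate.

### 3.1 Near the extremal trajectories

**Lemma 2.** *Near $\Gamma$ there is an analytic function $V_0$ such that $S_{V_0}\ge\rho^2$, and such that $V_0=v$ and $S_{V_0}=0$ on $\Gamma$.*

*Proof.* Near a periodic orbit $\gamma(\theta)$, parametrized by time, use analytic coordinates $x=\gamma(\theta)+N(\theta)y$ with $y\in\mathbb R^{n-1}$. These exist because the normal bundle is trivial and a smooth frame can be approximated by trigonometric polynomials. Divide $f$ and $\psi$ by $\dot\theta$, which equals 1 on the orbit. This multiplies $S_V$ by a positive factor and gives
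$$\dot\theta=1,\qquad \dot y=A(\theta)y+O(|y|^2),\qquad \psi=-v'(\theta)+\psi_1(\theta)\cdot y+O(|y|^2).$$

No Floquet multiplier of $A$ has modulus one, so $p'+A^Tp=-\psi_1$ has a periodic solution $p$. Let $Y(t,\theta)$ be the fundamental matrix of $A$, let $\Pi_s(\theta)$ and $\Pi_u(\theta)$ be the stable and unstable projections, and set
$$Q(\theta,y)=\int_\theta^\infty|Y(t,\theta)\Pi_sy|^2dt-\int_{-\infty}^\theta|Y(t,\theta)\Pi_uy|^2dt .$$
Along the linearized flow, $\dot Q=-|\Pi_sy|^2-|\Pi_uy|^2\le-\frac12|y|^2$. Both $p$ and the coefficients of $Q$ are periodic. They are analytic because they solve linear differential equations with analytic coefficients.

The function $V_0=v+p\cdot y+\lambda Q$ has $S_{V_0}=0$ on the orbit and
$$S_{V_0}\ge(\lambda/2-C)|y|^2-C_\lambda|y|^3$$
nearby. It suffices to take $\lambda$ large. Near an equilibrium the same construction applies with $y\in\mathbb R^n$ and no dependence on $\theta$. ∎

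### 3.2 Away from the extremal trajectories

**Lemma 3.** *There is a smooth $V_1$ on $\mathbb R^n$ that equals $V_0$ near $\Gamma$ and satisfies $S_{V_1}\ge c\rho^2$ on $K$.*

*Proof.* Extend $V_0$ from a smaller neighborhood of $\Gamma$ to a smooth function on $\mathbb R^n$. Write $S_0=S_{V_0}$, and fix $r$ such that $S_0>0$ where $0<\rho\le r$. Let $O=\{\rho>\delta'\}$ with $0<\delta'<r$. Call a segment in $K$ of positive duration an *excursion* if its endpoints lie outside $O$ and the rest lies in $O$.

For small $\delta'$, every excursion has $\int S_0\,dt>0$. This is clear if the excursion stays in $\{\rho\le r\}$. Otherwise it follows from (S2), (5), and the continuity of $V_0$.

It suffices to find $W\in C_c^\infty(O)$ with $S_0-f\cdot\nabla W>0$ on $X=K\cap\{\rho\ge\delta'\}$, and then take $V_1=V_0+W$. Suppose there is none. Then the affine space of functions $S_0-f\cdot\nabla W$ misses the open cone of positive functions in $C(X)$. The Hahn–Banach theorem gives a probability measure $\mu$ on $X$ such that
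$$\int S_0\,d\mu\le0,\qquad\int f\cdot\nabla W\,d\mu=0\quad\text{for all }W\in C_c^\infty(O). \tag{6}$$
Applying the second relation to $W\circ\Phi_t$ shows that the flow preserves $\mu$ for as long as trajectories remain in $O$. For $x\in O$, let $(-\tau_-(x),\tau_+(x))$ be the maximal time interval around 0 that its trajectory spends in $O$. If $x\in\operatorname{supp}\mu$, the trajectory stays in $\operatorname{supp}\mu\subset K$ during this interval.

We split $X$ into four parts and show that each one either is null or contributes positively to $\int S_0\,d\mu$.

1. On $X\setminus O$ we have $S_0>0$.

2. The part where exactly one of $\tau_\pm$ is infinite is null. Indeed, the sets $\{\tau_-=\infty,\ k<\tau_+\le k+1\}$ for $k\ge0$ are disjoint and have equal measure, and likewise with $\tau_\pm$ exchanged.

3. Where both times are infinite, $\mu$ is invariant. By Birkhoff's theorem this part contributes the integral of $\varphi^*-\overline\varphi$, a function that is positive by (S1).

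4. Where both are finite, the map $(x,t)\mapsto(\Phi_tx,-t)$ preserves $\mu\otimes dt$ on $\{-\tau_-(x)<t<\tau_+(x)\}$, and it preserves $\tau_-+\tau_+$. This part therefore contributes
$$\int\frac1{\tau_-+\tau_+}\int_{-\tau_-}^{\tau_+}S_0(\Phi_tx)\,dt\,d\mu(x).$$
The inner integral is over an excursion, so it is positive.

Thus $\int S_0\,d\mu>0$, contradicting (6). ∎

### 3.3 An analytic Gram matrix

**Proposition 4.** *There exist a function $V$, a vector $g=(g_1,\dots,g_m)$ and a symmetric matrix $M$, all analytic on $\Omega=(-2,2)^n$, and polynomials $s_j$, such that $M\succ0$ on $\mathcal C$ and*
$$S_V=g^TMg+\sum_js_j^2|g|^2h_j. \tag{7}$$
*If $\Gamma$ is finite, then $V$ and $M$ can be taken polynomial, with $g$ any list of generators of the ideal of polynomials vanishing on $\Gamma$.*

*Proof.* We use Cartan's Theorems A and B for coherent real-analytic sheaves on $\mathbb R^n$ [5], and on $\Omega$, which is analytically isomorphic to $\mathbb R^n$. Theorem A says that global sections generate every stalk. Theorem B implies that a surjection of coherent sheaves is surjective on global sections.

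Let $\mathcal O$ be the sheaf of analytic functions. The ideal sheaf $\mathcal I$ of $\Gamma$ is coherent because $\Gamma$ is a closed analytic submanifold. We obtain four facts.

- **(F1)** Finitely many functions $g_i$ generate $\mathcal I$ over $\overline\Omega$, by Theorem A and compactness. Hence $|g|$ is comparable to $\rho$ on $\mathcal C$.
- **(F2)** Some global analytic $V_2$ has the same values and gradient on $\Gamma$ as $V_0$. This is Theorem B for $\mathcal O\to\mathcal O/\mathcal I^2$.
- **(F3)** An analytic function on $\Omega$ that vanishes with its gradient on $\Gamma$ equals $g^TM_0g$ for an analytic symmetric matrix $M_0$. This is Theorem B for the map $M\mapsto g^TMg$ onto $\mathcal I^2$.
- **(F4)** If a germ $Z$ of symmetric matrices at $a$ satisfies $g^TZg=0$, then some global solution of this equation takes the value $Z(a)$ at $a$. This is Theorem A for the kernel of the same map.

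If $\Gamma$ is finite, these facts hold for polynomials, with germs at $a$ meaning rational functions regular at $a$. Here (F1) is the choice of $g$ and (F2) is Hermite interpolation. Fact (F3) holds because distinct points have comaximal ideals, and (F4) follows by clearing denominators. The three steps below apply to both cases.

*Step 1: the function $V$.* By (F2), Taylor's formula near $\Gamma$, and a partition of unity, $V_1-V_2=g^TAg$ near $\mathcal C$ for some smooth matrix $A$. Let $\tilde A$ be a polynomial matrix close to $A$ in $C^1(\mathcal C)$, and put $V=V_2+g^T\tilde Ag$. Since $\Gamma$ is invariant, $f\cdot\nabla g_i$ vanishes on $\Gamma$ and so is $O(|g|)$. Therefore
$$|S_V-S_{V_1}|\le C\|A-\tilde A\|_{C^1}|g|^2 .$$
For $\tilde A$ close enough to $A$, we have $S_V\ge c_1|g|^2$ on $K$ with $c_1>0$, and $S_V=0$ on $\Gamma$.

*Step 2: the multipliers.* The part of $\mathcal C\setminus\Gamma$ where $S_V\le\frac12c_1|g|^2$ is compact and disjoint from $K$. So with $s_j=\lambda\min(h_j,0)$ and $\lambda$ large,
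$$F:=S_V-|g|^2\sum_js_j^2h_j\ge\tfrac12c_1|g|^2\quad\text{on }\mathcal C .$$
After replacing the $s_j$ by uniformly close polynomials, we still have $F\ge2c_2|g|^2$ on $\mathcal C$ for some $c_2>0$. The function $F$ vanishes with its gradient on $\Gamma$, so $F=g^TM_0g$ by (F3).

*Step 3: positivity.* At each $a\in\mathcal C$ there is a germ $M_a$ with $F=g^TM_ag$ and $M_a(a)\succ0$. If $a\notin\Gamma$, take $M_a=F|g|^{-2}I$. If $a\in\Gamma$, choose a sublist $g'$ of $g$ that has independent differentials at $a$ and generates the ideal of $\Gamma$ there. Then $F-c_2|g|^2=g'^THg'$ for a symmetric germ $H$, and $H(a)\succeq0$ because the left side is nonnegative. Pad $H$ with zeros and take $M_a=H+c_2I$.

Applying (F4) to $M_a-M_0$ gives a global matrix $M^a$ with $F=g^TM^ag$ that is positive definite at $a$, and hence near $a$. Cover $\mathcal C$ by finitely many of these neighborhoods, indexed by points $a_i$. Approximate a subordinate partition of unity uniformly by polynomials $p_i$ with $\sum p_i=1$. Then $M=\sum p_iM^{a_i}$ satisfies $F=g^TMg$ exactly, and $M\succ0$ on $\mathcal C$ if the approximation is close enough. ∎

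## 4 Polynomial certificates using Chebyshev series

Section 4.1 converts analytic certificates into feasible points of the SDP (2). Parts (a) and (b) of Theorem 1 follow in §4.2, and part (c) in §4.3.

### 4.1 Truncation

For a function on $\mathcal C$ with tensor Chebyshev series $F=\sum_\alpha F_\alpha T_\alpha$, let $\|F\|=\sum|F_\alpha|$. This norm is submultiplicative. As in [10], it certifies small residuals: every polynomial $R$ of degree at most $k$ satisfies
$$\|R\|\pm R\in\mathcal Q_{2k}. \tag{8}$$
To see this, note that
$$2(1\pm T_\alpha)=(1\pm T_\alpha)^2+(1-T_\alpha^2),\qquad 1-T_\alpha^2=\sum_i\big(1-T_{\alpha_i}(x_i)^2\big)\prod_{j<i}T_{\alpha_j}(x_j)^2 .$$
Each $1-T_{\alpha_i}(x_i)^2$ is a square times $1-x_i^2$, and $1-x_i^2=h_1+\sum_{j\ne i}x_j^2$.

**Lemma 5.** *Suppose that on $\mathcal C$*
$$U-\varphi-f\cdot\nabla V=\sum_{i=1}^Nq_i^2w_i,\qquad w_i\in\{1,h_1,\dots,h_J\},$$
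*where the real functions $V$ and $q_i$ extend holomorphically, with modulus at most $A$, to the complex $\varepsilon$-neighborhood of $\mathcal C$, and $\varepsilon\le1$. Then*
$$U_d\le U+C\varepsilon^{-2n-2}e^{-c\varepsilon d}\qquad\text{for }d\ge d_0,$$
*where $C,c,d_0$ depend only on $A$, $N$, $f$, $\varphi$ and the $h_j$.*

*Proof.* The neighborhood contains a product of Bernstein ellipses with parameter $1+c\varepsilon$. By Cauchy's estimate, the Chebyshev coefficients of $V$ and $q_i$ have modulus at most $2^nAe^{-c\varepsilon|\alpha|}$. Let $V^{(k)}$ and $q_i^{(k)}$ be the truncations to total degree $k$. The residual
$$R=U-\varphi-f\cdot\nabla V^{(k)}-\sum_i\big(q_i^{(k)}\big)^2w_i$$
is a polynomial of degree at most $2k+C$. It also equals
$$f\cdot\nabla\big(V-V^{(k)}\big)+\sum_i\big(q_i-q_i^{(k)}\big)\big(q_i+q_i^{(k)}\big)w_i .$$
Summing the tails, and using $\|T_j'\|=j^2$, gives $\|R\|\le C\varepsilon^{-2n-2}e^{-c\varepsilon k}$. By (8), the pair $(U+\|R\|,V^{(k)})$ is feasible in (2) at degree $4k+C$. ∎

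### 4.2 Averages maximized by periodic orbits and by equilibria

*Proof of Theorem 1(a).* The matrix $M^{1/2}$ is analytic near $\mathcal C$, and (7) reads
$$\varphi^*-\varphi-f\cdot\nabla V=|M^{1/2}g|^2+\sum_j|s_jg|^2h_j .$$
All of these functions extend to a fixed complex neighborhood of $\mathcal C$. Apply Lemma 5 with $U=\varphi^*$ and fixed $\varepsilon$. ∎

*Proof of Theorem 1(b).* Now $V$, $g$ and $M$ are polynomial. Choose $\eta>0$ with $M\succ2\eta I$ on $\mathcal C$. Let $R$ be a Chebyshev truncation of $(M-2\eta I)^{1/2}$, so accurate that every entry of $\Delta=M-2\eta I-R^2$ has norm at most $\eta/m$. By (8),
$$\eta|g|^2+g^T\Delta g=\frac14\sum_{i,j}\Big[\big(\tfrac\eta m+\Delta_{ij}\big)(g_i+g_j)^2+\big(\tfrac\eta m-\Delta_{ij}\big)(g_i-g_j)^2\Big]\in\mathcal Q .$$
Adding $|Rg|^2$ and the multiplier terms of (7) gives
$$S_V-\eta|g|^2\in\mathcal Q. \tag{9}$$
In particular $S_V\in\mathcal Q$. ∎

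### 4.3 Global bounds

We remove the multiplier by adding a polynomial in $E$ to the auxiliary function. This resembles the high-degree perturbations of Lasserre and Netzer [16], with the added term supplied here by dissipation.

**Lemma 6.** *Assume (4), let $E_1=(1+E_0)/2$, and let $\pi$ be a univariate polynomial with no zeros in $[1,\infty)$. Let $P=\sigma_0+(1-E)\sigma_1$, where $\sigma_0,\sigma_1$ are SOS and $\deg\sigma_1\le2l$. Let $H$ be the sum of the absolute values of the monomial coefficients of $\sigma_1$. For each $k\ge1$ there is a univariate polynomial $G$ of degree at most $k+l+2\deg\pi+1$ such that*
$$P-f\cdot\nabla G(E)+CH2^lE_1^k\,\pi(E)^2$$
*is SOS. The constant $C$ depends only on $\pi$ and $E_0$.*

*Proof.* Write $P_1\succeq P_2$ when $P_1-P_2$ is SOS. A polynomial in $E$ that is nonnegative on $[0,\infty)$ has the form $a(E)+Eb(E)$ with $a,b$ SOS, so it is SOS in $x$.

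Choose $C_1$ with $C_1\pi^2\ge1$ on $[1,\infty)$. Then $1-E+C_1\pi^2E^k\succeq0$. Also $\sigma_1\preceq H(1+E)^l$, because for $|\alpha|,|\alpha'|\le l$,
$$\pm x^{\alpha+\alpha'}\preceq\tfrac12\big(x^{2\alpha}+x^{2\alpha'}\big)\preceq(1+E)^l .$$
Hence $P\succeq-\pi^2w$, where $w=C_1HE^k(1+E)^l$.

Define $G$ by $G'=\pi^2w/[c_0(E_1-E_0)]$. Since $G'(E)$ is SOS, (4) gives
$$P-f\cdot\nabla G(E)\succeq\pi^2\,\frac{w\,(E-E_1)}{E_1-E_0}.$$
The last fraction is at least $-CH2^lE_1^k$ for all $E\ge0$, which proves the lemma. ∎

*Proof of Theorem 1(c).* For exponential convergence, take $\pi=1$ and let $P\in\mathcal Q_d$ be the certificate constructed in part (a). These certificates are bounded on $K$ uniformly in $d$, so $0\le\sigma_1\le C$ where $|x|\le\frac12$. A polynomial of degree at most $d$ with such a bound has $H\le Ce^{Cd}$. Taking $k$ to be a large fixed multiple of $d$ makes $CH2^lE_1^k\le e^{-d}$. Adding $G(E)$ to the auxiliary function then gives a feasible point of (3) with degree $O(d)$ and error $O(e^{-cd})$.

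For exactness, take $\pi(E)=\prod_{a\in\Gamma}(E-|a|^2)$ and include $\pi(E)$ among the generators $g_i$. By (9), $P=S_V-\eta\pi(E)^2$ lies in $\mathcal Q$. Choose $k$ so that $CH2^lE_1^k\le\eta$. Then $S_{V+G(E)}$ is SOS. ∎

## 5 Chaotic attractors: Lipschitz auxiliary functions

Let $\Lambda$ and $K$ be as in Theorem 2. Both parts of that theorem follow from the next proposition, in which $\varphi$ need only be smooth.

**Proposition 7.** *If $\varphi<\varphi^*$ at every equilibrium in $\Lambda$, then there is a compactly supported Lipschitz function $V$, whose derivative $f\cdot\nabla V$ along trajectories is also Lipschitz, such that $S_V\ge0$ on a neighborhood of $K$.*

We bound the gain of trajectories in §5.1, and that of trajectories with jumps in §5.2. Fix a compact, forward-invariant neighborhood $K'$ of $K$ inside the basin. It is attracted uniformly to $\Lambda$. For every $\varepsilon>0$, all segments in $K'$ satisfy
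$$\int_0^T\psi\,dt\le\varepsilon T+C_\varepsilon. \tag{10}$$
Otherwise, a limit of time-averaged measures would be an invariant measure on $\Lambda$ with $\int\psi\,d\mu\ge\varepsilon$.

By [1, Propositions 3.1 and 3.2], $E^s$ extends to a continuous, invariant, uniformly contracted bundle on a forward-invariant neighborhood of $\Lambda$. If the neighborhood is small, it also carries arbitrarily narrow cones around a continuous extension of $E^{cu}$ that are invariant under $D\Phi_t$ for all $t$ beyond a fixed time. By continuity, $D\Phi_t$ at least doubles the area of 2-planes in these cones for some fixed large $t$.

Consequently, if $P_0$ is a subspace of dimension $\dim E^{cu}$ in a cone, then its images $P_t=D\Phi_tP_0$ are uniformly transverse to $E^s$. Moreover, the area of 2-planes in these images grows by a factor of at least $ce^{\lambda(t-s)}$ between times $s\le t$. We take $\lambda>0$ no larger than the contraction rate of $E^s$. Finally, $f\in E^{cu}$ on $\Lambda$, since a component in $E^s$ would be unbounded in backward time.

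### 5.1 Gain along trajectories

**Lemma 8.** *The gains of all segments in $K'$ are bounded above by a constant $B\ge0$.*

We close up a segment of large gain, in the spirit of Liao's closing lemma [17]. The gain itself keeps the segment far enough from the equilibria for this to work.

*Proof.* Call a segment *admissible* if $\int_t^T\psi\,ds\ge-1$ for every $t\in[0,T]$.

*Step 1: distance from equilibria.* We claim that sufficiently long admissible segments satisfy
$$|f(x(t))|\ge ce^{-\lambda(T-t)/4}. \tag{11}$$
Choose $a,r_0>0$ such that $\psi\le-a$ within distance $r_0$ of the finitely many equilibria in $K'$. Suppose $x(t)$ is at distance $r<r_0$ from one of them. By Gronwall's inequality, the segment stays within $r_0$ of it during the interval $\mathcal T=[t-\ell,t+\ell]\cap[0,T]$, where $\ell=c\log(r_0/r)$.

If $T>1/a$, admissibility rules out $\mathcal T=[0,T]$, so $\mathcal T$ has length at least $\ell$. Admissibility at the left end of $\mathcal T$, together with (10), gives
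$$-1\le-a\ell+\varepsilon(T-t)+C_\varepsilon .$$
Since $|f|\ge cr$ near a hyperbolic equilibrium, a small choice of $\varepsilon$ yields (11).

*Step 2: the linearized closing problem.* Consider an admissible segment for which $T$ is large, $x(0)$ is near $\Lambda$, and $|x(T)-x(0)|$ is small. We claim that for each $e\in\mathbb R^n$ there exist $\xi\in\mathbb R^n$ and $\tau\in\mathbb R$ with
$$(D\Phi_T-I)\xi+\tau f(x(T))=e,\qquad |\xi|+|\tau|+\int_0^{T+1}|D\Phi_t\xi|\,dt\le L_1|e|, \tag{12}$$
where $L_1$ is independent of the segment.

By (11), $|f|$ is bounded below at $x(T)$, and hence at $x(0)$. So we can choose $P_0$ in the cone at $x(0)$ to contain $f(x(0))$. Let $u(t)\in P_t$ solve the linearized equation with $u(0)\perp f(x(0))$. Write $u=u^\perp+\alpha f$ with $u^\perp\perp f$, so that $\alpha(0)=0$.

The area spanned by $u$ and $f$ is $|u^\perp||f|$, so
$$|u^\perp(t)|\le Ce^{-\lambda(T-t)}\,\frac{|u^\perp(T)|}{|f(x(t))|}.$$
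Taking the inner product of $\dot u^\perp+\dot\alpha f=Df\,u^\perp$ with $f$, and using $\dot u^\perp\cdot f=-u^\perp\cdot Df\,f$, gives $|\dot\alpha|\le C|u^\perp|/|f|$. Together with (11), these estimates yield
$$|u(t)|\le Ce^{-\lambda(T-t)/2}|u^\perp(T)|. \tag{13}$$

The vector $u^\perp(T)$ can be prescribed freely in $P_T\cap f^\perp$. Also, $P_T$ is uniformly transverse to $E^s$ at $x(T)$, and hence to $E^s$ at $x(0)$. We can therefore write
$$e=-\xi^s+u(T)+\tau f(x(T)),\qquad \xi^s\in E^s_{x(0)},$$
with $|\xi^s|+|u^\perp(T)|+|\tau|\le C|e|$. By (13) and the contraction of $E^s$, the choice $\xi=\xi^s+u(0)$ obeys the estimate in (12). It solves the equation in (12) up to the error $D\Phi_T\xi^s-u(0)$, whose norm is at most $|e|/2$ for large $T$. Iterating on the error proves the claim.

*Step 3: closing.* Suppose gains are unbounded. For each integer $N$, take a trajectory whose gain reaches $N^2$, and let $t_j$ be the first time the gain equals $jN$, for $1\le j\le N$. For $i<j$, the segment on $[t_i,t_j]$ has gain at least $N$, and $\int_t^{t_j}\psi\,ds\ge0$ throughout it. Both $t_i$ and $t_j-t_i$ are at least $cN$. By compactness, two of the points $x(t_j)$ are at a distance that tends to zero as $N\to\infty$.

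We thus obtain a segment of arbitrarily large length $T_0$, starting at a point $x_0$ arbitrarily near $\Lambda$, with an arbitrarily small gap $\delta_0=|\Phi_{T_0}x_0-x_0|$. Its gain is at least 1, and all of its terminal pieces have nonnegative gain. Let $(x,T)$ minimize
$$|\Phi_Tx-x|+\frac{\mathcal D(x,T)}{2L_1},\qquad \mathcal D=|x-x_0|+|T-T_0|+\int_0^{T_0}|\Phi_tx-\Phi_tx_0|\,dt .$$
Comparison with $(x_0,T_0)$ shows that the gap at the minimizer is at most $\delta_0$, and that $\mathcal D\le2L_1\delta_0$. The gains of terminal pieces therefore change by only $O(\delta_0)$. So the new segment is admissible and has positive gain, and Step 2 applies to it.

If $e=x-\Phi_Tx$ were nonzero, moving $(x,T)$ in the direction $(\xi,\tau)$ of (12) would decrease the gap at rate $|e|$. It would increase $\mathcal D/(2L_1)$ at rate at most $|e|/2$, contradicting minimality. Hence the segment is a periodic orbit with positive gain. This orbit lies in $\Lambda$, which contradicts the definition of $\varphi^*$. ∎

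### 5.2 Gain along trajectories with jumps

We penalize deviations from the flow, as in [24]. In place of shadowing we use the absence of bounded solutions of the adjoint equation, an idea related to Mañé's quasi-hyperbolicity [18].

*Proof of Proposition 7. Step 1: extension to $\mathbb R^n$.* Let $0\le\chi\le1$ be smooth, equal to 1 near $K$, and supported in $\operatorname{int}K'$. Set
$$\tilde\psi=\chi\psi-(1-\chi)A .$$
Take $A$ so large that $\tilde\psi\le\psi$ on $K'$ and $At_0>2B$, where $t_0>0$ is a lower bound on the travel time between $\operatorname{supp}\chi$ and the complement of $K'$. For the rest of this proof, gains are computed with $\tilde\psi$.

Every segment in $\mathbb R^n$ now has gain at most $B$. To see this, first discard the initial and final portions outside $\operatorname{supp}\chi$, which have negative gain. What remains consists of pieces in $K'$, each gaining at most $B$, separated by trips from $\operatorname{supp}\chi$ out of $K'$ and back, each losing more than $2B$.

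*Step 2: optimal chains.* A *chain* is a finite list of segments with initial points $x_k$ and durations $t_k\ge0$. For $L>0$ and $\eta\ge0$, its value is
$$\mathcal J=\sum_{k=1}^N\int_0^{t_k}(\tilde\psi-\eta)(\Phi_tx_k)\,dt-L\sum_{k=1}^{N-1}|x_{k+1}-\Phi_{t_k}x_k| .$$
We claim that for some $L$, all chains have $\mathcal J\le B$ when $\eta=0$.

Suppose not. For each $L$, choose $\eta\in(0,1)$ such that some chain has $\mathcal J>B$. Let $N\ge2$ be the least number of segments in such a chain. Among chains with $N$ segments, those with $\mathcal J>B$ have bounded durations and jumps, and they meet $K'$. So a maximizing chain exists.

Its durations and jumps are all nonzero, since otherwise $N$ could be reduced without lowering $\mathcal J$. Cutting it at a jump gives two chains with fewer segments, so $\mathcal J\le2B$.

Concatenate its segments into a path $x(t)$, and let $s<t$ be times without jumps. The parts before $s$ and after $t$ are chains with at most $N$ segments, so each has value at most $\mathcal J$. The middle part therefore has value at least $-\mathcal J\ge-2B$, which gives
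$$\int_s^t\tilde\psi\,dt'\ge-2B+L\sum_{\text{jumps in }(s,t)}|\text{jump}|. \tag{14}$$

Let $p_k$ be $L$ times the unit vector along $x_{k+1}-\Phi_{t_k}x_k$, and let $p_0=p_N=0$. Stationarity in $x_k$ and in $t_k$ gives
$$p_{k-1}=D\Phi_{t_k}^Tp_k+\int_0^{t_k}D\Phi_t^T\,\nabla\tilde\psi\,dt,\qquad(\tilde\psi+f\cdot p_k)(\Phi_{t_k}x_k)=\eta .$$
So the $p_k$ are values of a continuous function $p(t)$ that satisfies
$$\dot p=-Df^Tp-\nabla\tilde\psi,\qquad\tilde\psi+f\cdot p=\eta \tag{15}$$
along the path. The second relation holds throughout because the first conserves $\tilde\psi+f\cdot p$ on each segment. The function $p$ vanishes at both ends of the path, and $\max|p|\ge L$.

*Step 3: the limit $L\to\infty$.* Shift time so that $|p|$ is largest at $t=0$. By (15) and Gronwall's inequality, the ends of the path recede to $\pm\infty$. By (14), the total jump in any bounded time window tends to zero, and the path meets $K'$ in every window longer than $2B/A$.

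Along a subsequence, the paths therefore converge locally uniformly to a trajectory defined for all $t\in\mathbb R$. The functions $p/|p(0)|$ converge to a function $q$ with
$$\dot q=-Df^Tq,\qquad f\cdot q=0,\qquad|q(t)|\le|q(0)|=1 .$$

Every segment of the limiting trajectory has gain at least $-2B$. So this trajectory never leaves $K'$, and it lies in $\Lambda$. For the same reason it cannot tend to an equilibrium as $t\to-\infty$, since $\psi<0$ there. Hence $|f|$ is bounded below along a sequence of times tending to $-\infty$.

For each solution $u$ of the linearized equation, $q\cdot u$ is constant. If $u\in E^s$, letting $t\to\infty$ shows that the constant is zero. If $u\in E^{cu}$, then $q\cdot u=q\cdot u^\perp$, and the area $|u^\perp||f|$ tends to zero as $t\to-\infty$. Along the above sequence $u^\perp\to0$, so the constant is again zero. Thus $q(0)=0$. This contradiction proves the claim of Step 2.

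*Step 4: the auxiliary function.* With $L$ as in the claim and $\eta=0$, let $W(x)$ be the supremum of $\mathcal J-L|x_1-x|$ over all chains. Then $0\le W\le B$, and $W$ is Lipschitz. Prepending a segment to a chain shows that
$$W(x)\ge\int_0^1\tilde\psi(\Phi_tx)\,dt+W(\Phi_1x).$$
The function
$$V(x)=\int_0^1\big[W(\Phi_tx)+(1-t)\tilde\psi(\Phi_tx)\big]\,dt$$
is Lipschitz, and differentiating it along trajectories gives
$$-\tilde\psi-f\cdot\nabla V=W-W\circ\Phi_1-\int_0^1\tilde\psi\circ\Phi_t\,dt .$$
The right side is Lipschitz and nonnegative. Finally, multiply $V$ by a smooth cutoff that equals 1 on $K'$ and is supported where $f$ has not been modified. ∎

### 5.3 Convergence of the bounds

*Proof of Theorem 2(a).* Take $V$ from Proposition 7. Let $s_j$ be compactly supported Lipschitz functions that equal a large multiple of $\min(h_j,0)$ on $[-2,2]^n$. Since $S_V\ge0$ near $K$,
$$F=S_V-\sum_js_j^2h_j\ge0\quad\text{on }[-2,2]^n .$$

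For compactly supported $w$, define the entire function
$$w_\varepsilon(z)=(2\pi\varepsilon^2)^{-n/2}\int w(y)\,e^{-(z-y)\cdot(z-y)/(2\varepsilon^2)}\,dy .$$
The kernel integrates to one. When $|\operatorname{Im}z|\le\varepsilon$, its modulus is at most $e^{1/2}$ times the real Gaussian centered at $\operatorname{Re}z$. So for Lipschitz $w$ we have $w_\varepsilon(z)=w(\operatorname{Re}z)+O(\varepsilon)$ on the complex $\varepsilon$-neighborhood of $\mathcal C$.

On the same neighborhood, $f\cdot\nabla V_\varepsilon-(f\cdot\nabla V)_\varepsilon=O(\varepsilon)$, because this difference is the integral of $(f(z)-f(y))\cdot\nabla V(y)$ against the kernel. Therefore
$$\varphi^*-\varphi-f\cdot\nabla V_\varepsilon-\sum_j(s_j)_\varepsilon^2\,h_j=F(\operatorname{Re}z)+O(\varepsilon).$$
After adding $C_1\varepsilon$ for a fixed $C_1$, the left side has positive real part. It then has a holomorphic square root that is real on $\mathcal C$ and bounded uniformly in $\varepsilon$. Lemma 5 gives
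$$U_d\le\varphi^*+C_1\varepsilon+C\varepsilon^{-2n-2}e^{-c\varepsilon d}.$$
Take $\varepsilon$ to be a large multiple of $d^{-1}\log d$. ∎

*Proof of Theorem 2(b).* The orbit $\Gamma$ lies in $\Lambda$, so it is hyperbolic. Let $b\ge0$ be smooth and vanish exactly on $\Gamma$. By stability, $\varphi+2\varepsilon b$ has maximal average $\varphi^*$ for some $\varepsilon>0$. So $\varphi+\varepsilon b$ also has maximal average $\varphi^*$, and it is smaller than $\varphi^*$ at the equilibria.

Proposition 7 applied to $\varphi+\varepsilon b$ gives $V$ with $S_V\ge\varepsilon b$ on $K$. On $\Gamma$ the function $S_V$ is nonnegative with mean zero, so it vanishes there. Lemma 1 shows that $\Gamma$ is strict, and Theorem 1 applies. ∎

*Proof of Corollary 3.* (a) Let $\Gamma'$ be the union of the exceptional orbits. Then $f\cdot\nabla W=0$ on $\Gamma'$, and every invariant measure in $K$ is supported there. Let $\Gamma\subset\Gamma'$ be the union of the orbits that attain $\varphi^*$.

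Carry out the construction of Lemma 2 at each orbit of $\Gamma'$, using that orbit's own average in place of $\varphi^*$, and extend the result smoothly. This gives $V_0$ such that $S_{V_0}$ is zero on $\Gamma$ and positive on the rest of a neighborhood of $\Gamma'$. Adding a large multiple of $W$ gives a function to which Lemma 1 applies.

(b) Theorem 2.2 of [11] concerns a uniformly hyperbolic attractor of a $C^2$ flow on a compact manifold. It states that every observable in an open and dense subset of $C^1$ is maximized by a periodic orbit. It applies here after cutting off $f$ and placing the flow on a large torus.

There are countably many periodic orbits, and the observables maximized by any one of them form a closed set. By Baire's theorem, the union of the interiors of these sets is dense. Observables in this open union are stably maximized, so Theorem 2(b) applies. ∎

### 5.4 Mean moments of the Lorenz system

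At the standard parameters, a set $K$ as in Theorem 2 can be defined by a ball constraint and one other polynomial. The latter need only approximate a function that is positive on $\Lambda$ and negative outside a small neighborhood of $\Lambda$.

The only equilibrium in $\Lambda$ is the origin, where all eighteen moments of [9] vanish. Each of them has positive average on every periodic orbit, by the identities in [9, §5.5]. Theorem 2(a) therefore gives the rate $O(d^{-1}\log d)$ for all eighteen with no further hypothesis.

Every periodic orbit $\Gamma\subset\Lambda$ occurs in Theorem 2(b) for some polynomials. Indeed, let $b$ be smooth and comparable to $\rho^2$, and let $\zeta$ be small in $C^4$. Construct the terms $v+p\cdot y$ of Lemma 2 for the observable $\zeta$, and cut them off away from $\Gamma$. This gives $V$ with
$$\zeta-\overline\zeta|_\Gamma+f\cdot\nabla V=O\big(\|\zeta\|_{C^4}\,\rho^2\big).$$
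So $\Gamma$ maximizes the average of $-b+\zeta$ for all such $\zeta$, and it stably maximizes every polynomial close enough to $-b$ in $C^4$.

## 6 Conclusions

We have proved that SOS bounds on time averages converge exponentially when the maximum is attained strictly on hyperbolic periodic orbits, and that they become exact when it is attained strictly at hyperbolic equilibria. Chaos elsewhere in phase space affects only the constants. A non-algebraic extremal orbit prevents a strict optimal auxiliary function from being polynomial, but such a function can still be analytic, and this is what makes polynomial approximation so efficient. On sectional hyperbolic attractors, optimal auxiliary functions can be taken Lipschitz whenever no equilibrium is maximizing, which gives an algebraic rate.

Several questions remain. Our constants are not explicit, so the theorems do not predict the error at a particular low degree. We have not proved that the shortest periodic orbit of the Lorenz system is a stable maximizer for the moments in [9]. If it is, Theorem 2(b) upgrades their rate to an exponential one. We also do not know whether the rate in Theorem 2(a) is optimal, or what rate holds on the Lorenz attractor when the origin is a maximizer that is not strict.

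## Appendix A. Lower bounds on the error

In both examples $K$ is the disk of radius 2, which can be rescaled to the unit disk. The lower bounds use only pointwise nonnegativity of $U-\varphi-f\cdot\nabla V$, so they apply to both (2) and (3).

**The exponential rate is optimal.** Consider
$$\dot x=x(1-x^2-y^2)-(2+x)y,\qquad\dot y=y(1-x^2-y^2)+(2+x)x,\qquad\varphi=-x .$$
Corollary 3(a) applies with $W=(1-x^2-y^2)^2$. The maximum $\varphi^*=2-\sqrt3$ is attained on the unit circle, where the polar angle obeys $\dot\theta=2+\cos\theta$.

If $V$ has degree $d$ and proves the bound $U=\varphi^*+\varepsilon$, then on the circle
$$S(\theta)=U+\cos\theta-(2+\cos\theta)\,\partial_\theta V$$
is a nonnegative trigonometric polynomial of degree at most $d+1$ with time average $\varepsilon$. All of its Fourier coefficients therefore have modulus at most $C\varepsilon$. At the complex point $e^{i\theta}=-(2+\sqrt3)$ we have $\cos\theta=-2$, so $S=\varepsilon-\sqrt3$ there. Hence $|\varepsilon-\sqrt3|\le C\varepsilon(2+\sqrt3)^d$, and
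$$U_d-\varphi^*\ge c\,(2+\sqrt3)^{-d}.$$

**Condition (S2) cannot be dropped.** Let $H=y^2-x^2+x^3$, and consider
$$\dot x=y,\qquad\dot y=x-\tfrac32x^2-Hy,\qquad\varphi=x+9H .$$
Since $\dot H=-2y^2H$, the only ergodic measures in $K$ sit at the hyperbolic saddle $(0,0)$ and at $(2/3,0)$. The values of $\varphi$ there are $0$ and $-2/3$. So $\varphi^*=0$, the saddle carries the unique maximizing measure, and (S1) holds.

The saddle has the homoclinic loop $x=1-u^2$, $y=u(1-u^2)$, $|u|\le1$, on which $\dot u=-(1-u^2)/2$. Suppose $V$ has degree $d$ and proves the bound $U$. Its restriction $w(u)$ to the loop has degree at most $3d$, and $w(1)=w(-1)$. So $p=1-w'/2$ satisfies
$$(1-u^2)\,p(u)\le U\ \text{ on }[-1,1],\qquad\int_{-1}^1p\,du=2 .$$

Apply Gauss–Legendre quadrature with $N=2d$ nodes $u_i$ and weights $\omega_i$. The nodes are the zeros of the Legendre polynomial $P_N$, and the rule is symmetric about zero. Therefore
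$$2\le U\sum_i\frac{\omega_i}{1-u_i^2}=U\sum_i\frac{\omega_i}{1-u_i}=U\int_{-1}^1\frac{1-P_N(u)}{1-u}\,du=2U\sum_{k=1}^N\frac1k .$$
It follows that $U_d-\varphi^*\ge1/(1+\log2d)$.
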